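\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheoremstyle{lck}{\bigskipamount}{\bigskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{lck}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }%
  {\hfill$\blacksquare$\par\bigskip}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1.}\ }

\newcommand{\arrow}{\longrightarrow}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cC}{{\mathcal C}}
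\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\LARGE\bf Topology of the space of locally conformally\\[2mm]
K\"ahler structures with potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract}\\
By a theorem of Ornea and Verbitsky, a compact locally conformally
K\"ahler (LCK) manifold with potential, of complex dimension at least
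three, can be deformed to a Vaisman manifold. We show that this can be
done for all such structures at once, and without changing the
conformal class of the fundamental 2-form: the space of LCK structures
with potential has a diffeomorphism-equivariant strong deformation
retraction onto the space of Vaisman structures which preserves this
conformal class. The main step is the construction of a holomorphic
torus action which survives every small deformation of the complex
structure. The same torus shows that the deformation cannot always be
made small. In each dimension at least three we find an LCK manifold
with potential which is not a limit of Vaisman manifolds, contrary to
what has been stated in the literature.
\end{minipage}
}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper compares two classes of Hermitian structures on a compact
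connected manifold $M$ of real dimension $2n$. We assume $n\geq 3$,
except in Remark \ref{surfaces}.

\begin{definition}
A Hermitian structure $(I,\omega)$ on $M$ is {\bf locally conformally
K\"ahler (LCK)} if $d\omega=\theta\wedge\omega$ for some closed 1-form
$\theta$, its {\bf Lee form}. It is {\bf Vaisman} if $\theta$ is
non-zero and parallel for the metric $g=\omega(\cdot,I\cdot)$.
\end{definition}

On a Vaisman manifold, the {\bf Lee field} $\theta^\sharp$ and the
{\bf anti-Lee field} $I\theta^\sharp$ are commuting holomorphic Killing
fields. A small deformation of the complex structure can destroy the
Vaisman property. Ornea and Verbitsky \cite{OV1} introduced a larger
class, which is stable. We write $d^cf=-df\circ I$.

\begin{definition}
An LCK structure {\bf has a potential} if, on a covering where
$\theta=d\nu$, the K\"ahler form $e^{-\nu}\omega$ equals $dd^c\psi$,
with $e^\nu\psi$ the pullback of a positive function on $M$.
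\end{definition}

After a conformal change of $\omega$ we have $\psi=e^{-\nu}$. Then
$\theta=-d\log\psi$, and $\omega=\psi^{-1}dd^c\psi$ is determined by
the pair $p=(I,\theta)$:
\begin{equation}\label{omega}
\omega_p=d\eta-\theta\wedge\eta,\qquad \eta:=\theta\circ I.
\end{equation}
Every Vaisman structure has this form, up to a constant factor.

\begin{definition}
The {\bf space of LCK structures with potential} is the set $\cP$ of
pairs $p=(I,\theta)$, where $I$ is a complex structure on $M$ and
$\theta$ a closed 1-form, such that the $(1,1)$-form $\omega_p$ is
positive. The {\bf space of Vaisman structures} is the closed subset
$\cV\subset\cP$ where $(I,\omega_p)$ is Vaisman. These spaces, and the
group $\Diff(M)$ which acts on them, carry the $C^\infty$-topology.
\end{definition}

The class $[\theta]\in H^1(M,\R)$ is non-zero, by the maximum
principle, and we put no other restriction on it. When it is
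proportional to a rational class, $\psi$ is a proper function
$X\arrow\R^{>0}$ on a connected infinite cyclic covering $X$ of $M$. We
denote by $\gamma$ the generator of the deck group for which
$\gamma^*\psi=c\psi$ with $c<1$. A {\bf linear contraction} is an
invertible operator $A$ on $\C^N$ with all eigenvalues of modulus $<1$.

\begin{theorem}[\cite{OV1,OV4,OV6}]\label{cone}
Let $(I,\theta)\in\cP$, with $[\theta]$ proportional to a rational
class. Then $(X,I,\gamma)$ is isomorphic to $(\cC\setminus\{0\},A)$,
where $\cC\subset\C^N$ is a normal affine variety preserved by a linear
contraction $A$. Conversely, a compact complex submanifold of
$(\C^N\setminus\{0\})/\langle A\rangle$ has an LCK structure with
potential.
\end{theorem}

Write the Jordan--Chevalley decomposition $A=A_sA_u$. The operators
$A_sA_u^t$ preserve $\cC$, and the quotients of $\cC\setminus\{0\}$ by
these operators join $M$ to a submanifold of a diagonal Hopf manifold.
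This gives the following result.

\begin{theorem}[{\cite[Theorem 2.1]{OV2}}]\label{old}
A compact LCK manifold with potential, of complex dimension at least
$3$, can be deformed to a Vaisman manifold.
\end{theorem}

In our notation, every path component of $\cP$ meets $\cV$. The
argument treats one manifold at a time. It does not apply to families,
because $A_s$ is a discontinuous function of $A$, and
Theorem \ref{cone} gives no control on how $\cC$ varies with $I$. Our
main result is that the whole of $\cP$ can nevertheless be deformed
into $\cV$, and that the 2-form need only be rescaled in the process.

\begin{theorem}\label{main}
There is a continuous map $H:\;[0,1]\times\cP\arrow\cP$ such that
\begin{itemize}
\item[(i)] $H_0=\Id$, $H_1(\cP)=\cV$, and $H_t(p)=p$ for all $p\in\cV$
and all $t$;
\item[(ii)] each $H_t$ commutes with the action of $\Diff(M)$;
\item[(iii)] $\omega_{H_t(p)}$ is the product of $\omega_p$ and a
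positive function.
\end{itemize}
\end{theorem}

The next two statements follow at once. The second one strengthens
Theorem \ref{old} already for a single manifold.

\begin{corollary}
The inclusion $\cV/G\arrow\cP/G$ is a homotopy equivalence for every
subgroup $G\subset\Diff(M)$. This applies to the spaces themselves, to
their Teichm\"uller spaces and to their moduli spaces. In particular,
two Vaisman structures which are joined by a path in $\cP$ are joined
by a path of Vaisman structures.
\end{corollary}

\begin{corollary}
Let $(I,\omega)$ be an LCK structure with potential. Then there is a
path of complex structures $I_t$, with $I_0=I$, such that each
$(I_t,\omega)$ is LCK with potential and $(I_1,\omega)$ is conformal to
a Vaisman structure. Thus the two classes have the same underlying
locally conformally symplectic manifolds, up to conformal equivalence.
\end{corollary}

In \cite{OV2} the deformation of Theorem \ref{old} is said to be
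arbitrarily small, and in \cite[Section 2.3]{OVV} the theorem is quoted
as saying that Vaisman manifolds are dense among LCK manifolds with
potential. The reason given is that $A_s$ is a limit of conjugates of
$A$. However, the conjugating operators need not preserve $\cC$. It
turns out that density fails, so that smallness cannot be added to
Theorem \ref{main}.

\begin{theorem}\label{notdense}
For every $n\geq3$ there is a compact LCK manifold with potential
$(M,I_0)$, of complex dimension $n$, such that no complex structure in
some $C^\infty$-neighbourhood of $I_0$ admits a Vaisman metric.
\end{theorem}

This does not affect the applications of Theorem \ref{old} which use
only the diffeomorphism type of $M$.

Both theorems rest on a stability property (Theorem \ref{stable}): an
LCK manifold with potential carries a central holomorphic torus action
which extends to all nearby complex structures. For a Vaisman manifold,
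this torus contains the Lee and anti-Lee flows.

Several ideas are borrowed. The Zariski closure of the monodromy and
its logarithm were used for a single manifold in \cite{OV2,OV3}, and
the compactness of $\gamma^*$ on holomorphic functions in \cite{OV6}.
The rational approximation of the Lee class is from \cite{OV5}. The
relation between holomorphic torus actions, potentials and Vaisman
metrics was studied in \cite{KO,I}. For a finite-dimensional relative
of Theorem \ref{main}, see the retraction of commuting tuples in a
reductive group due to Pettet and Souto \cite{PS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deforming an LCK structure along two commuting vector fields}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Holomorphic vector fields are regarded as real vector fields preserving
$I$. Let $(I,\theta)\in\cP$, and let $v$ be a holomorphic vector field
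with $\theta(v)$ constant. Then $v$ preserves $\theta$, $\eta$,
$\omega$ and $g$, and Cartan's formula gives
\begin{equation}\label{contr}
i_v\omega=-d(\eta(v))+\eta(v)\,\theta-\theta(v)\,\eta .
\end{equation}
We first record a version of the criterion of Kamishima and Ornea
\cite{KO}.

\begin{claim}\label{criterion}
A structure $(I,\theta)\in\cP$ is Vaisman if and only if there is a
holomorphic vector field $v$ with $\theta(v)=1$ and $\eta(v)=0$. In
this case $v$ is the Lee field.
\end{claim}

\begin{pf}
For such $v$, \eqref{contr} reads $i_v\omega=-\eta$, that is,
$v=\theta^\sharp$. A Killing field with closed dual form is parallel.
Conversely, the Lee field $v$ of a Vaisman structure is holomorphic,
$\theta(v)$ is constant, and $\eta(v)=0$. Comparing \eqref{contr} with
$i_v\omega=-\eta$, we get $\theta(v)=1$.
\end{pf}

\begin{lemma}\label{sign}
(i) Let $(I,\theta_s)$ be a path in $\cP$, and $v_s$ a path of nowhere
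vanishing holomorphic vector fields with $\theta_s(v_s)=0$. If the
function $\theta_s(Iv_s)$ is positive for $s=0$, it is positive for
all $s$.

(ii) Let $(I,\theta)\in\cP$, and let $R$ be a holomorphic vector field
with $\theta(R)=0$ and $\eta(R)>0$. Then $\vartheta(R)=0$ for every
closed $R$-invariant 1-form $\vartheta$.
\end{lemma}

\begin{pf}
(i) Otherwise, for some $s$ the minimum of $\theta_s(Iv_s)$ is zero. At
a minimum point the right side of \eqref{contr} vanishes, hence so
does $v_s$.

(ii) Put $\alpha=\eta/\eta(R)$, so that $\alpha(R)=1$ and
$i_Rd\alpha=0$. On $\ker\theta\cap\ker\eta$ we have
$d\alpha=\omega/\eta(R)$, hence $\theta\wedge\alpha\wedge
(d\alpha)^{n-1}$ is a volume form. Its product with the constant
$\vartheta(R)$ is $\pm\vartheta\wedge\theta\wedge(d\alpha)^{n-1}$,
which is exact.
\end{pf}

The following explicit deformation replaces the passage from $A$
to $A_s$.

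\begin{proposition}\label{explicit}
Let $(I,\theta)\in\cP$, and let $Z$, $R$ be commuting holomorphic
vector fields such that
\begin{equation}\label{ZR}
\theta(Z)=1,\qquad\theta(R)=0,\qquad\theta(IR)>0 .
\end{equation}
Put $W=IR-Z$, $F_t=\Id+t\,\theta\otimes W$ and $I_t=F_t^{-1}IF_t$. Then
$(I_t,\theta)\in\cP$ for $0\leq t\leq1$, and $(I_1,\theta)$ is Vaisman,
with Lee field $Z$.
\end{proposition}

\begin{pf}
We check integrability first, and then positivity.

\step{1}
The holomorphic field $Z_t:=F_tZ=(1-t)Z+tIR$ satisfies
\[ u_t:=\theta(Z_t)=1-t+t\,\eta(R)>0 . \]
Since $F_t$ is the identity on $\ker\theta$, it is invertible, and
$\theta\circ F_t=u_t\theta$. Let $\Sigma$ be a small piece of a leaf of
$\ker\theta$. The map $\exp(sZ)x\mapsto\exp(sZ_t)x$, $x\in\Sigma$, is a
local diffeomorphism near $\Sigma$, and its differential along $\Sigma$
is $F_t$. The pullback of $I$ by this map is $Z$-invariant and agrees
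with $I_t$ along $\Sigma$. As $I_t$ is also $Z$-invariant, they
coincide. Hence $I_t$ is integrable.

\step{2}
Put $h=\eta(Z)$ and $\alpha=\eta-h\theta$. Since $\eta(W)=-h$, we have
\[
\theta\circ I_t=u_t^{-1}\,\eta\circ F_t=\alpha_t+h_t\theta,
\qquad \alpha_t:=\frac{\alpha}{u_t},\quad h_t:=\frac{(1-t)h}{u_t}.
\]
The form \eqref{omega} attached to $(I_t,\theta)$ is therefore
\[ \omega_t=d\alpha_t-\theta\wedge(\alpha_t+dh_t). \]
It has type $(1,1)$ for $I_t$ and is positive for $t=0$, so it suffices
to show that it is always non-degenerate.

The form $\alpha_t$ is $Z$-invariant and vanishes on $Z$, hence
$i_Zd\alpha_t=0$. It is a contact form on each leaf of $\ker\theta$,
because $d\alpha=\omega$ on $\ker\theta\cap\ker\eta$. Let $\rho_t$ be
its leafwise Reeb field. Then
\[
\omega_t^n=-n\,(1+\rho_th_t)\;\theta\wedge\alpha_t\wedge(d\alpha_t)^{n-1}.
\]

\step{3}
For $t=0$ we have $i_{\rho_0}\omega=(1+\rho_0h)\theta$ and
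$\theta(I\rho_0)=1$. Thus $1+\rho_0h=\omega(\rho_0,I\rho_0)>0$. The
field $(1-t)\rho_0+tR$ is tangent to the leaves and preserves $\alpha$
on them, and the value of $\alpha$ on it is $u_t$. So it preserves
$u_t$ and $\alpha_t$, and it equals $\rho_t$. Since $Rh=0$ and
$u_t\geq1-t$, for $t<1$ we obtain
\[
\rho_th_t=\frac{(1-t)^2}{u_t}\,\rho_0h>-\frac{(1-t)^2}{u_t}\geq-1 .
\]
For $t=1$ we have $h_1=0$. Hence all $\omega_t$ are non-degenerate.
Finally, $Z$ preserves $I_1$, $\theta(Z)=1$ and $\theta(I_1Z)=h_1=0$,
so Claim \ref{criterion} applies.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A torus action which survives small deformations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The fields $Z$ and $R$ will come from a torus action, and \eqref{ZR}
will hold after the potential is averaged. For $p=(I,\theta)\in\cP$ and
a positive function $f$ on $M$, put $\theta_f=\theta-d\log f$. The set
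\[ \cF(p):=\{f>0\ \mid\ (I,\theta_f)\in\cP\} \]
is a convex cone containing $1$: it is defined by the condition that
$f\psi$ be strictly plurisubharmonic.

Let a compact torus $K$ act holomorphically on $(M,I)$, not necessarily
effectively. Write $\theta=\bar\theta-d\log a$, where $\bar\theta$ is
$K$-invariant, and set
\[ k\cdot f:=a^{-1}k^*(af),\qquad \Av_Kf:=\int_Kk\cdot f\,dk . \]
This linear action does not depend on the choice of $\bar\theta$ and
$a$, because $a$ is unique up to a $K$-invariant factor. In particular,
it is compatible with passing to a subtorus. It satisfies
\begin{equation}\label{twist}
\theta_{k\cdot f}=k^*\theta_f,
\end{equation}
hence it preserves $\cF(p)$. If $f$ is fixed by this action, then
$\theta_f$ is $K$-invariant, and for $v\in\Lie K$ the function
$\theta_f(v)$ is a constant which does not depend on $f$. We put
$\theta^K:=\theta_{\Av_K1}$.

\begin{definition}
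A {\bf Lee triple} $(K,Z,R)$ for $p$ consists of a holomorphic action
of a compact torus $K$ which commutes with the identity component
$\Aut^0(M,I)$, and of two vector fields $Z$, $R$ of this action such
that \eqref{ZR} holds for $\theta^K$.
\end{definition}

\begin{remark}\label{anyf}
In this case \eqref{ZR} holds for $\theta_f$ whenever $f\in\cF(p)$ is
fixed by $K$. Indeed, Lemma \ref{sign} (i) applies to the segment from
$\Av_K1$ to $f$.
\end{remark}

We shall use the properness theorem of Ebin and Palais \cite{E}: if two
sequences of Riemannian metrics $g_j$ and $\phi_j^*g_j$ converge to
Riemannian metrics, then a subsequence of $\phi_j$ converges in
$\Diff(M)$. In particular, the stabilizer $\Aut(q)\subset\Diff(M)$ of a
point $q\in\cP$ is compact.

\begin{theorem}\label{stable}
For every $q\in\cP$ there are a $\Diff(M)$-invariant open neighbourhood
$U\subset\cP$ of $q$, a compact torus $K$, and Lee triples
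$(K,Z_p,R_p)$ for all $p\in U$, such that the action of $K$ and the
fields $Z_p$, $R_p$ depend on $p$ continuously and
$\Diff(M)$-equivariantly. If $q\in\cV$, they can be chosen so that the
action attached to $q$ preserves $q$, and $Z_q=IR_q$ is its Lee field.
\end{theorem}

\begin{pf}
We map the cyclic covering to a projective space by holomorphic
$n$-forms which are generalized eigenvectors of the monodromy. Forms of
top degree are used because they satisfy $L^2$-estimates which are
uniform in the complex structure. We then show that the torus defined
by the eigenvalues at $q$ preserves the image for all nearby complex
structures.

\step{1}
Let $q=(I_0,\theta_0)$. The group $\Aut(q)$ acts on $H^1(M,\Q)$, so its
fixed subspace in $H^1(M,\R)$ is rational. Adding a small harmonic form
to $\theta_0$, we get an $\Aut(q)$-invariant closed form $\theta'$ with
rational class, such that the segment from $(I_0,\theta')$ to $q$ lies
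in $\cP$. Let $X$, $\gamma$, $\psi$, $c$ be the data attached to
$\theta'$ in the Introduction. In what follows, $I$ is a complex
structure in a neighbourhood of $I_0$, which will be shrunk finitely
many times. We may assume that $(I,\theta')\in\cP$, so that
Theorem \ref{cone} applies to each $(X,I)$ separately.

Let $\cK_I$ be the canonical bundle of $(X,I)$, and $T:=\gamma^*$. For
$\Delta\subset\C^*$, denote by $E^k_I(\Delta)\subset
H^0(X,\cK_I^{\otimes k})$ the sum of the generalized eigenspaces of $T$
with eigenvalues in $\Delta$. We claim that for each $a>0$ the
following dimensions are finite, and
\begin{equation}\label{growth}
\dim E^k_{I_0}(\{|z|\geq a^k\})=O(k^n),\qquad k\to\infty .
\end{equation}
Write $(X,I_0)=\cC\setminus\{0\}$, and let $r<1$ be the spectral radius
of $A$. As $X$ is quasi-affine, the algebraic sections of
$\cK_{I_0}^{-1}$ form a non-zero rational representation of the Zariski
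closure of $\langle A\rangle$. So there is a section $w\neq0$ with
$Tw=\mu w$. Multiplication by $w^k$ embeds the space in \eqref{growth}
into the sum of the generalized eigenspaces of $T$ in
$\calo(X)=\calo(\cC)$ with eigenvalues of modulus $\geq|a\mu|^k$. Let
$\mathfrak m$ be the maximal ideal of $\calo_{\cC,0}$. The eigenvalues
of $T$ on $\mathfrak m^j/\mathfrak m^{j+1}$ have modulus $\leq r^j$,
and $\bigcap\mathfrak m^j=0$. Hence this sum injects into
$\calo_{\cC,0}/\mathfrak m^j$ as soon as $r^j<|a\mu|^k$. We can take
$j=O(k)$, and $\dim\calo_{\cC,0}/\mathfrak m^j=O(j^n)$. This proves
\eqref{growth}.

Choose linear coordinates $z_i$ on $\C^N$ which are generalized
eigenvectors of $T$, with eigenvalues $a_i$, and an integer $l$ with
$r^l<\sqrt c$. Consider the restrictions to $X$ of the forms
\begin{equation}\label{monomials}
z^\nu\,dz_{i_1}\wedge\dots\wedge dz_{i_n},\qquad |\nu|\in\{l,l+1\}.
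\end{equation}
They have no common zeros, and near each point all $z_i$ are among
their ratios. So they define an injective immersion of $X$ into a
projective space. The non-zero ones are generalized eigenvectors of
$T$; let $\Lambda$ be the finite set of their eigenvalues. By the
finiteness just proved, we can choose disjoint closed discs
$\Delta_\lambda\subset\{0<|z|<\sqrt c\}$, centred at the points
$\lambda\in\Lambda$ and containing no other eigenvalues of $T$ on
$H^0(X,\cK_{I_0})$.

\step{2}
Let $\Delta\subset\C^*$ be compact, let $I_j\to I$, and let
$E_j\subset E^k_{I_j}(\Delta)$ be $T$-invariant subspaces of a fixed
dimension $e$. We claim that, along a subsequence, suitable bases of
$E_j$ converge in $C^\infty_{loc}$ to $e$ independent elements of
$E^k_I(\Delta)$. Here all sections are viewed as complex tensors on
$X$, and norms are taken for a fixed metric lifted from $M$.

We may assume that the characteristic polynomials $\chi_j$ of $T$ on
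$E_j$ converge to a polynomial $\chi$ with roots in $\Delta$. Take
bases which are orthonormal in $L^2(O)$, where the open set $O\Subset
X$ contains $e$ consecutive translates of $\{c\leq\psi\leq1\}$. The
recurrence $\chi_j(T)f=0$ can be solved in both directions, and bounds
these bases in $L^2$ on every compact set. By elliptic estimates a
subsequence converges. The limits are $I$-holomorphic, orthonormal on
$O$, and annihilated by $\chi(T)$. This proves the claim. In
particular, for fixed $k$ and $\Delta$,
\begin{equation}\label{usc}
\dim E^k_I(\Delta)\leq\dim E^k_{I_0}(\Delta)\qquad
\text{for $I$ near $I_0$.}
\end{equation}

\step{3}
We show that \eqref{usc} is an equality for $k=1$ and
$\Delta=\Delta_\lambda$. Let $\Omega=\{\psi<1\}$, and let
$\cH_I\subset L^2(\Omega,\Lambda^n_\C)$ be the Hilbert space of square
integrable $I$-holomorphic $n$-forms. The operator $T$ has norm $\leq1$
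on $L^2(\Omega,\Lambda^n_\C)$. It is compact on $\cH_I$. Indeed, $L^2$
holomorphic $n$-forms extend across the exceptional set of a resolution
of the cone of $(X,I)$, and $\gamma\Omega$ is relatively compact in the
union of $\Omega$ and this set. A generalized eigenvector in $\cH_I$
with non-zero eigenvalue extends to $X$ by its recurrence. Conversely,
the elements of $E^1_I(\Delta_\lambda)$ are square integrable on
$\Omega$, as their eigenvalues have modulus $<1$. Thus
$E^1_I(\Delta_\lambda)$ is the spectral subspace of $T|_{\cH_I}$
associated with $\Delta_\lambda$.

There is $\delta>0$ such that, for $I$ near $I_0$,
\begin{equation}\label{resolvent}
\|(z-T)h\|\geq\delta\|h\|\qquad\text{for all }h\in\cH_I,\
z\in\partial\Delta_\lambda .
\end{equation}
Otherwise we find $I_j\to I_0$, $z_j\to z\in\partial\Delta_\lambda$ and
unit vectors $h_j\in\cH_{I_j}$ with $(z_j-T)h_j\to0$. A subsequence
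converges locally on $\Omega$ to some $h\in\cH_{I_0}$ with $Th=zh$, and
$h=0$ by the choice of $\Delta_\lambda$. Let
$\Omega'=\Omega\setminus\gamma\Omega$. Since
$\gamma\Omega'\Subset\Omega$, we have
$\|Th_j\|_{\Omega'}=\|h_j\|_{\gamma\Omega'}\to0$. As $z\neq0$, it
follows that $\|h_j\|_{\Omega'}\to0$. Then
$\|Th_j\|^2=1-\|h_j\|^2_{\Omega'}\to1$, whereas $\|Th_j\|\to|z|<1$.
This proves \eqref{resolvent}. Since $T$ is compact, the resolvents
$(z-T)^{-1}$ on $\cH_I$ exist and are uniformly bounded for
$z\in\partial\Delta_\lambda$.

Next, $(\Omega,I)$ has a complete K\"ahler metric: restrict one from
$\C^N\setminus\{0\}$ and add $-dd^c\log(1-\psi)$. On such a manifold,
the H\"ormander--Demailly theorem \cite[VIII.6.1]{D} solves
$\bar\partial u=v$ for each $\bar\partial$-closed $(n,1)$-form $v$,
with $\int|u|^2e^{-\psi}\leq\int|v|^2e^{-\psi}$ if the right side is
finite. Here the norms and the volume refer to the possibly incomplete
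metric $\sqrt{-1}\,\partial\bar\partial\psi$. In terms of our fixed
metric, this says
\[ \int_\Omega|u|^2\leq C\int_\Omega\psi^{-1}|v|^2 , \]
with $C$ independent of $I$. Let $f\in E^1_{I_0}(\Delta_\lambda)$, and
let $f_I$ be its $(n,0)$-part with respect to $I$. Pointwise,
\[ |f_I-f|+|\bar\partial_If_I|\leq\epsilon(I)\,(|f|+|\nabla f|), \]
where $\epsilon(I)\to0$ as $I\to I_0$. Since $|\lambda|^2<c$, the
function $\psi^{-1}(|f|+|\nabla f|)^2$ is integrable on $\Omega$.
Solving $\bar\partial_Iu=\bar\partial_If_I$ for $f$ in a basis, we get
linear maps $e_I:\;E^1_{I_0}(\Delta_\lambda)\arrow\cH_I$,
$e_If=f_I-u$, with $e_If\to f$ in $L^2$.

Put $f_z=(z-T)^{-1}f\in E^1_{I_0}(\Delta_\lambda)$. Then
$(z-T)e_If_z-e_If\to0$, so \eqref{resolvent} gives
$e_If_z-(z-T)^{-1}e_If\to0$, uniformly on $\partial\Delta_\lambda$.
Integrating over this circle, we see that the spectral projection of
$e_If$ to $E^1_I(\Delta_\lambda)$ tends to $f$. The asserted equality
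follows.

\step{4}
By Steps 2 and 3, the spaces $E^1_I(\Delta_\lambda)$ have constant
dimension and depend continuously on $I$ throughout a neighbourhood of
$I_0$. Put
\[ V_I:=\bigoplus_{\lambda\in\Lambda}E^1_I(\Delta_\lambda). \]
Evaluation gives holomorphic maps $\Phi_I:\;X\arrow\PP(V_I^*)$, which
intertwine $\gamma$ with the transpose of $T$. As $V_{I_0}$ contains
the forms \eqref{monomials}, $\Phi_{I_0}$ is an injective immersion.
Hence $\Phi_I$ is a well-defined immersion for $I$ near $I_0$, since
this can be checked on a compact fundamental domain.

The group $(\C^*)^\Lambda$ acts on $V_I$ by scalars on the summands.
Let $S=(\lambda)_{\lambda\in\Lambda}\in(\C^*)^\Lambda$, and let $D$ be
the Zariski closure of $\langle S\rangle$. Note that $S$ and $D$ do not
depend on $I$. The eigenvalues of $S^{-1}T$ on $V_I$ tend to $1$ as
$I\to I_0$; let $Q_I$ be its principal logarithm. Then
$\mathfrak a_I:=\Lie D+\C Q_I$ is a commutative Lie subalgebra of
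$\End(V_I)$. We claim that the vector fields which it induces on
$\PP(V_I^*)$ are tangent to $\Phi_I$.

Choose $a>0$ with all $\Delta_\lambda\subset\{|z|\geq a\}$. The
multiplication map
\[ \Sym^kV_I\arrow H^0(X,\cK_I^{\otimes k}) \]
commutes with $T$ and takes values in $E^k_I(\{a^k\leq|z|\leq1\})$. Its
kernel $J_I$ consists of the forms of degree $k$ which vanish on
$\Phi_I(X)$. By \eqref{growth} and \eqref{usc}, we can fix one large
$k$ such that, for all $I$ near $I_0$,
\begin{equation}\label{codim}
\dim\,(\Sym^kV_I/J_I)<\binom{k+n+1}{n+1}.
\end{equation}
On the eigenspace of $S$ in $\Sym^kV_I$ with eigenvalue $\kappa$, the
eigenvalues of $T$ tend to $\kappa$ as $I\to I_0$. So for $I$ near
$I_0$, the operator $S$ and the derivation $Q_I$ act on $\Sym^kV_I$ as
holomorphic functions of $T$, equal respectively to $\kappa$ and to
$\log(z/\kappa)$ near each $\kappa$. They are thus polynomials in $T$,
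and preserve $J_I$. Therefore $D$ and $\exp\mathfrak a_I$ preserve
$J_I$.

It follows that $J_I$ vanishes on the image of the holomorphic map
\[
\mathfrak a_I\times X\arrow\PP(V_I^*),\qquad
(\xi,x)\mapsto\exp(\xi)\,\Phi_I(x).
\]
The Zariski closure $Y$ of this image is irreducible. If we had
$\dim Y\geq n+1$, some $n+2$ linear forms would be algebraically
independent on the cone over $Y$, contradicting \eqref{codim}. So the
map has rank at most $n$. At the points $(0,x)$ this is the claimed
tangency.

\step{5}
Each $\xi\in\mathfrak a_I$ now defines a holomorphic vector field
$\xi^X$ on $(X,I)$. It is $\gamma$-invariant, hence descends to $M$ and
is complete. These fields commute with each other, and depend
continuously on $I$ and $\xi$. An element of $\Aut^0(M,I)$ has a lift
to $X$ commuting with $\gamma$. The lift preserves each summand of
$V_I$ and commutes with $T$, hence with $\mathfrak a_I$. So
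$\Aut^0(M,I)$ preserves all $\xi^X$.

Let $K_0$ be the maximal compact subgroup of the identity component of
$D$. Choose $m\geq1$ and $\sigma\in\Lie D$ with $\exp\sigma=S^m$, and
put $\zeta_I=(\sigma+mQ_I)^X$. Consider the automorphisms
\[ \gamma^{-m}\exp(\zeta_I)\qquad\text{and}\qquad\exp(\xi^X), \]
where $\xi$ runs through a basis of the lattice
$\ker(\exp)\subset\Lie K_0$. Each such automorphism $\phi$ satisfies
$\Phi_I\circ\phi=\Phi_I$. For $I=I_0$ it is the identity, because
$\Phi_{I_0}$ is injective. For $I$ near $I_0$ it is close to the
identity on a fixed ball where $\Phi_I$ is injective. So it is the
identity on a smaller ball, and hence everywhere. We have obtained a
continuous family of holomorphic actions of
\[ K:=K_0\times\R/\Z \]
on $(M,I)$, commuting with $\Aut^0(M,I)$. The second factor is
generated by $\zeta_I$.

\step{6}
The algebra $\Lie D\subset\C^\Lambda$ is cut out by the equations
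$\sum m_\lambda\xi_\lambda=0$, where $m_\lambda\in\Z$ and
$\prod\lambda^{m_\lambda}=1$, and $\Lie K_0$ is the set of its purely
imaginary vectors. Thus $\beta:=(\log|\lambda|)_\lambda$ lies in
$\Lie D$, while $\sqrt{-1}\,\beta$ and $\sigma-m\beta$ lie in
$\Lie K_0$. Put $R=(-\sqrt{-1}\,\beta)^X$, so that $IR=\beta^X$.

Let $I=I_0$ and $\zeta=\zeta_{I_0}$. Writing $z_i$ as a ratio of two
forms \eqref{monomials}, we see that the flow of $IR$ is
$z_i\mapsto|a_i|^tz_i$. We have ${\theta'}^K=-d\log\psi'$, where
$\psi'$ is plurisubharmonic and comparable to $\psi$. The constant
${\theta'}^K(R)$ is zero, because the orbits of $R$ in $X$ are
relatively compact. So $\psi'$ is $R$-invariant, and therefore convex
along the flow lines of $IR$. It is positive and tends to $0$ along
each of them, so its derivative is negative. Thus
\[
{\theta'}^K(R)=0,\qquad{\theta'}^K(IR)>0,\qquad
{\theta'}^K(\zeta)=-m\log c>0 .
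\]
By Lemma \ref{sign} (ii), all closed $K$-invariant 1-forms vanish on
$R$. In other words, $R$ is in the kernel of the orbit map
$\Lie K=H_1(K,\R)\arrow H_1(M,\R)$. Now let $\theta_s$ run through the
segment between $\theta'$ and $\theta_0$. Lemma \ref{sign} (i), applied
to $\theta_s^K$ and $R$, gives $\theta_0^K(IR)>0$. Moreover,
$\theta_0^K(\zeta)\neq0$. Otherwise the same lemma would apply to
$\theta_0^K$ and to the nowhere vanishing fields
$R\cos s+\zeta\sin s$, $0\leq s\leq\pi$, which join $R$ to $-R$.

Let $p=(I,\theta)$ lie in a small neighbourhood $U_0$ of $q$. The orbit
map in homology is locally constant in $I$, so $\theta^K(R)=0$. The
conditions $\theta^K(IR)>0$ and $\theta^K(\zeta_I)\neq0$ are open.
Hence $R_p:=R$ and $Z_p:=\zeta_I/\theta^K(\zeta_I)$ give a continuous
family of Lee triples on $U_0$.

\step{7}
Suppose that $q$ is Vaisman, with Lee field $B$. The fields $B$ and
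$I_0B$ preserve $\theta'$. We have $\theta'(I_0B)=0$ by
Lemma \ref{sign} (ii), and we may assume that the constant $\theta'(B)$
is positive. Choose $\tau>0$ such that $\phi:=\gamma\exp(-\tau B)$
preserves $\psi$. Then $\phi$ and the flow of $I_0B$ preserve the lift
of $q$ and the proper function $\psi$. So the closure $G$ of the group
which they generate is compact and abelian. Let $G'$ be its image in
$GL(V_{I_0})$.

On $V_{I_0}$ we have $\Lie_{I_0B}=\sqrt{-1}\,\Lie_B$, so $\Lie_B$ is
diagonalizable with real eigenvalues. From $T=\phi^*\exp(\tau\Lie_B)$
we get $T=S$, $Q_{I_0}=0$ and $\beta=\tau\Lie_B$. The Zariski closure
of $G'$ contains $\phi^*$ and $\exp(\C\beta)$, hence contains $D$. Its
maximal compact subgroup is $G'$, so $K_0\subset G'$, and $K_0$
preserves $q$. Also $\zeta=m\tau B+(\sigma-m\beta)^X$. Therefore $K$
preserves $q$, and $B$ is induced by an element of $\Lie K$. In Step 6
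we use this element in place of the generator of $\R/\Z$, and $R/\tau$
in place of $R$. Then $Z_q=I_0R_q=B$.

\step{8}
By properness, we can shrink $U_0$ so that each $\phi\in\Diff(M)$ with
$\phi^*U_0\cap U_0\neq\emptyset$ is homotopic to an element of
$\Aut(q)$, and hence preserves $[\theta']$. Such a $\phi$ has a lift to
$X$ which commutes with $\gamma$. If $p=(I,\theta)$ and $\phi^*p$ lie
in $U_0$, the lift identifies $V_I$ with $V_{\phi^*I}$, respecting $T$
and the summands. So $\phi$ identifies the two Lee triples. The family
therefore extends equivariantly to $U:=\Diff(M)\cdot U_0$.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Retracting LCK structures with potential onto Vaisman
structures}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{pf}[Proof of Theorem \ref{main}]
The tori of any two Lee triples for the same structure commute, and the
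conditions \eqref{ZR} are convex in $(Z,R)$. So the local families of
Theorem \ref{stable} can be glued by a partition of unity. To keep
$\cV$ fixed, we choose the partition on $\cP\setminus\cV$, in the
manner of Dugundji's extension theorem. We may assume that $\cP$ is
non-empty; then so is $\cV$, by Theorem \ref{stable} and
Proposition \ref{explicit}.

\step{1}
The topology of $\cP$ comes from a $\Diff(M)$-invariant distance $d$.
Indeed, view $\cP$ as a subset of the space of all triples (metric $g$,
endomorphism of $TM$, 1-form). Let $d_r$ be the path distance on this
space, with velocities measured by the $C^r$-norm of the current metric
$g$. These norms are locally uniformly equivalent, so $d_r$ induces the
$C^r$-topology. Put $d=\sum2^{-r}\min(1,d_r)$. Similarly, for a vector
field $v$, put $\|v\|_p=\sum2^{-r}\min(1,\|v\|_{C^r(g_p)})$.

For each $q\in\cP$, fix a family of Lee triples on a neighbourhood
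$U_q$ as in Theorem \ref{stable}, with the additional property when
$q\in\cV$. For this family define
\[
\delta_q(p):=\max_{k\in K}d(k^*p,p)+\|IR_p-Z_p\|_p,\qquad
p=(I,\theta)\in U_q .
\]
This function is continuous and invariant. Hence
$\delta(p):=\inf\{\delta_q(p)\mid p\in U_q\}$ is invariant and upper
semicontinuous on $\cP$. It vanishes on $\cV$.

\step{2}
Let $\cP'=\cP\setminus\cV$ and $r(p)=d(p,\cV)$. For $x\in\cP'$, choose
$q(x)$ with $\delta_{q(x)}(x)<\delta(x)+r(x)$, and put
\[
O_x:=\big\{p\in U_{q(x)}\ \big|\ d(p,\Diff(M)\cdot x)<r(x)/2,\ \
\delta_{q(x)}(p)<\delta(x)+r(x)\big\}.
\]
These invariant open subsets of $\cP'$ cover it. They have the
following property:
\begin{equation}\label{dug}
\text{if $p_j\in O_{x_j}$ and $p_j\to q\in\cV$, then
$\delta_{q(x_j)}(p_j)\to0$.}
\end{equation}
Indeed, $r(x_j)\leq2r(p_j)\to0$. So suitable translates of $x_j$ tend
to $q$, and $\delta(x_j)\to0$ by semicontinuity.

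The invariant open sets are exactly the open sets of the pseudometric
$d(p,\Diff(M)\cdot p')$. Hence there is a locally finite partition of
unity $\{\rho_i\}$ on $\cP'$ by continuous invariant functions,
together with a locally finite family of continuous invariant functions
$\chi_i:\;\cP'\arrow[0,1]$, such that $\chi_i=1$ wherever $\rho_i>0$
and the support of $\chi_i$ lies in some $O_{x_i}$. Let $(K_i,Z_i,R_i)$
be the family of Lee triples on $U_{q(x_i)}$. For
$p=(I,\theta)\in\cP'$, put
\begin{gather*}
f_p=\prod_i\big(1-\chi_i(p)+\chi_i(p)\Av_{K_i}\big)\,1,\\
Z=\sum_i\rho_i(p)Z_i,\qquad R=\sum_i\rho_i(p)R_i,\qquad W_p=IR-Z .
\end{gather*}
The images of the tori $K_i$ with $\chi_i(p)>0$ generate a compact
torus $K(p)\subset\Aut^0(M,I)$. So the operators in the product
commute, $f_p$ lies in $\cF(p)$, and $f_p$ is fixed by $K_i$ whenever
$\rho_i(p)>0$. By Remark \ref{anyf}, the commuting fields $Z$, $R$
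satisfy \eqref{ZR} for the form $\theta_{f_p}$. Both $f_p$ and $W_p$
depend continuously and equivariantly on $p\in\cP'$.

\step{3}
For $p\in\cV$, put $f_p=1$ and $W_p=0$. We show that this extension is
continuous. Let $p_j=(I_j,\theta_j)\in\cP'$ tend to $q\in\cV$. The
field $W_{p_j}$ is a convex combination of fields $I_jR_i-Z_i$, which
tend to zero uniformly in $i$ by \eqref{dug}. Thus $W_{p_j}\to0$.

The function $f_{p_j}$ is the mean of the functions $k\cdot1$ for a
probability measure on $K(p_j)$. So it is enough to prove that
$k_j\cdot1\to1$ for any choice of $k_j\in K(p_j)$. A torus which acts
effectively on $M$ has dimension at most $2n$. Hence $K(p_j)$ is
generated by at most $2n$ of the tori $K_i$, however many are involved,
and $k_j=k_{j,1}\cdots k_{j,2n}$ with each factor in one of them. By
\eqref{dug}, $k_{j,l}^*p_j\to q$ for each $l$. By properness, every
subsequence has a further subsequence along which all factors converge
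to elements of $\Aut(q)$. Therefore, by \eqref{twist},
\[ d\log(k_j\cdot1)=\theta_j-k_j^*\theta_j\to0 . \]
A function $k\cdot1=k^*a/a$ takes the value $1$ somewhere, since it is
$\leq1$ at a maximum of $a$ and $\geq1$ at a minimum. Hence
$k_j\cdot1\to1$.

\step{4}
Given $p=(I,\theta)\in\cP$, follow first the path
$(I,\theta_{1-t+tf_p})$, and then the path
\[
(F_t^{-1}IF_t,\ \theta_{f_p}),\qquad F_t=\Id+t\,\theta_{f_p}\otimes W_p .
\]
For $p\in\cV$ both paths are constant. For $p\in\cP'$ they stay in
$\cP$, by the convexity of $\cF(p)$ and Proposition \ref{explicit}, and
the second one ends in $\cV$. So their concatenation
$(I_t,\theta_t)$, $0\leq t\leq1$, is a homotopy with properties (i)
and (ii).

\step{5}
To obtain (iii), we use Moser's argument in its conformal version (see
\cite{BK}). By construction $\theta_t=\theta-d\log a_t$, where $a_t$
moves linearly from $1$ to $f_p$ and then stays constant. Put
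$\alpha_t=a_t\,\theta_t\circ I_t$. By \eqref{omega},
\[
\varpi_t:=a_t\,\omega_{(I_t,\theta_t)}=d\alpha_t-\theta\wedge\alpha_t .
\]
Define a vector field $Y_t$ by $i_{Y_t}\varpi_t=-\dot\alpha_t$. Since
$d\varpi_t=\theta\wedge\varpi_t$, Cartan's formula gives
\[ \Lie_{Y_t}\varpi_t+\dot\varpi_t=\theta(Y_t)\,\varpi_t . \]
Let $\phi_t$ be the flow of $Y_t$, which is smooth in $t$ on each half
of the interval. Then $\phi_t^*\varpi_t$ is the product of
$\varpi_0=\omega_p$ and a positive function. The flow depends
continuously and equivariantly on $p$, and it is trivial for $p\in\cV$.
So $H_t(p):=\phi_t^*(I_t,\theta_t)$ has properties (i), (ii) and (iii).
\end{pf}

\begin{remark}\label{surfaces}
The assumption $n\geq3$ was used only through Theorem \ref{cone}. That
theorem also holds for Hopf surfaces, and for Vaisman surfaces, where
averaging over the Lee and anti-Lee flows makes $X$ the cone over a
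compact Sasakian manifold. Any other LCK surface with potential would
be of class VII, with $b_2>0$ and without rational curves (see
\cite[Section 3]{Pe}). Such surfaces are excluded by the global
spherical shell conjecture, proofs of which are given in the recent
preprints \cite{GSS1,GSS2}. Granting this conjecture,
Theorem \ref{main} holds for $n=2$ as well.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vaisman manifolds are not dense among LCK manifolds with
potential}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem \ref{stable} gives an obstruction to approximation by Vaisman
manifolds. We call a compact torus in $\Diff(M)$ {\bf maximal} if it
lies in no larger one. Recall that two sufficiently $C^1$-close actions
of a compact Lie group on $M$ are conjugate (\cite{P,GK}).

\begin{proposition}\label{obstruction}
Let $(I_0,\theta)\in\cP$. Suppose that $\Aut^0(M,I_0)$ contains a
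two-dimensional compact torus $K_*$ which is maximal in $\Diff(M)$, and
that $\Lie K_*$ is not $I_0$-invariant. Then no complex structure near
$I_0$ admits a Vaisman metric.
\end{proposition}

\begin{pf}
Apply Theorem \ref{stable} to $q=(I_0,\theta)$. For $I$ near $I_0$ we
have $p=(I,\theta)\in U$; let $K(I)\subset\Diff(M)$ be the image of
$K$. The torus $K(I_0)$ commutes with $K_*$, so it lies in $K_*$. Its
Lie algebra contains the independent fields $Z_q$ and $R_q$, so
$K(I_0)=K_*$. For $I$ near $I_0$, the torus $K(I)$ is conjugate to
$K_*$. Hence it is maximal, and its Lie algebra is spanned by $Z_p$ and
$R_p$. By continuity, this span is not $I$-invariant.

Suppose that $(M,I)$ has a Vaisman metric. The closure of its Lee and
anti-Lee flows is a compact torus in $\Aut^0(M,I)$. It commutes with
$K(I)$, and so lies in $K(I)$. Then $\Lie K(I)$ is spanned by the Lee
and anti-Lee fields and is $I$-invariant, a contradiction.
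\end{pf}

\begin{pf}[Proof of Theorem \ref{notdense}]
We take a cone over a projective orbifold which has an action of the
additive group $\C$, but no circle action.

\step{1}
Let $x,y$ be affine coordinates on $\PP^2$. Blow up three points of the
line at infinity, the first of them being the common point of the lines
$x=\mathrm{const}$. On the resulting surface $P_2$, let $E_0,E_1,E_2$
be the exceptional curves, and let $L$, $L_0$, $L_1$ be the strict
transforms of the line at infinity and of the lines $x=0$, $x=1$. These
six curves have normal crossings. The curve $L$ meets $E_0,E_1,E_2$,
and $E_0$ meets $L,L_0,L_1$. The translations $y\mapsto y+t$ fix the
line at infinity pointwise. So they act on $P_2$, and they preserve the
six curves.

Put $P=P_2\times(\PP^1)^{n-3}$. Let $D_j$ be the pullbacks of the six
curves and of the points $0,1,\infty$ of each factor $\PP^1$. Call a
point of $P$ a {\bf corner} if it lies on $n-1$ of these divisors.
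Through the corner $o=(L\cap E_0,0,\dots,0)$ pass $n-1$ coordinate
curves $\Gamma_i$, each an intersection of $n-2$ divisors $D_j$. Every
$\Gamma_i$ is a smooth rational curve containing three corners.

\step{2}
Choose pairwise coprime integers $m_j\geq2$. The $D_j$ generate the
Picard group of $P$, so there are integers $b_j$ for which the
$\Q$-divisor $\Theta=\sum(b_j+1/m_j)D_j$ is ample. Consider the graded
normal affine variety
\[
\cC=\operatorname{Spec}\bigoplus_{k\geq0}
H^0\big(P,\calo(\lfloor k\Theta\rfloor)\big),
\]
and the complement $X$ of its vertex. It is a Seifert $\C^*$-bundle
over $P$ (\cite{De,K}), with the following local description. Near a
point of $P$, let the divisors through it be $D_j=\{x_j=0\}$, $j\in J$,
and pass to the branched covering $x_j=y_j^{m_j}$ of a polydisc. Then
$X$ is the quotient of the product of this covering and $\C^*$ by the
group $\prod_{j\in J}\mu_{m_j}$ of roots of unity, which acts by
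$y_j\mapsto\epsilon_jy_j$ and divides the $\C^*$-coordinate by
$\prod\epsilon_j$. The action is free because the $m_j$ are coprime. So
$X$ is a smooth $n$-fold, and the fixed set of $\mu_{m_j}\subset\C^*$
is the preimage of $D_j$.

The translations preserve all $D_j$, hence act unipotently on each
graded piece. Embed $\cC$ in $\C^N$ by the pieces of degrees
$1,\dots,k_0$, with $k_0$ large. Let $e$ be the Euler field of the
grading, and $v$ the generator of the translations. They are commuting
linear vector fields, and $v$ is nilpotent. So $A=\exp(v-e)$ is a
linear contraction, and
\[ (M,I_0):=X/\langle A\rangle \]
is LCK with potential by Theorem \ref{cone}. The fields $I_0e$ and
$v-e$ generate a torus $K_*=U(1)\times\R/\Z$ in $\Aut^0(M,I_0)$. Its
Lie algebra is not $I_0$-invariant, because $v$ acts non-trivially
on $P$.

Choose a Hermitian norm on $\C^N$ for which the graded pieces are
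orthogonal and $v$ has operator norm $<1$. The intersection $\Sigma$ of
$X$ with the unit sphere meets every orbit of $e$, and every orbit of
$v-e$, once and transversally. So $M$ is $K_*$-equivariantly
diffeomorphic to $\Sigma\times\R/\Z$, and $M/K_*=\Sigma/U(1)=P$. The
fixed set of $\mu_{m_j}\subset K_*$ in $M$ is again the preimage
of $D_j$.

\step{3}
By Proposition \ref{obstruction}, it remains to show that $K_*$ is
maximal. Let $K'\supsetneq K_*$ be a torus in $\Diff(M)$. It preserves
the fixed sets of the groups $\mu_{m_j}$. So it acts continuously on
$P=M/K_*$, preserving each $D_j$ and fixing each corner. Let $z\in M$
be a point over $o$. The orbit $K'z=K_*z$ is two-dimensional, so the
stabilizer of $z$ in $K'$ contains a circle $G$.

A non-trivial continuous circle action on the 2-sphere has exactly two
fixed points. Hence $G$ acts trivially on each $\Gamma_i$. Let
$M_i\subset M$ be the preimage of $\Gamma_i$, a four-dimensional
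submanifold; then $G$ preserves each $K_*$-orbit in $M_i$. Choose a
$K'$-invariant metric, and a small geodesic disc in $M_i$ normal to
$K_*z$ at $z$. The disc is $G$-invariant and meets each $K_*$-orbit in
a finite set, so $G$ fixes it pointwise. Also $G$ fixes $K_*z$
pointwise. Thus $G$ acts trivially on all the spaces $T_zM_i$. By the
local description of $X$, they span $T_zM$. So $G$ acts trivially on
$M$, which is absurd.
\end{pf}

\end{document}
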